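# Entangling gates accelerated by the data qubits of a thermal ion register

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bichromatic gate between ions that share one vibrational mode lasts a time of order $1/g$, where $g$ is the sideband coupling of one ion. We show that the $N$ qubits of the register, whatever their state, can squeeze the motion and reduce this time to $N^{-1/4}/g$, up to logarithmic factors. No ancillas and no modulation of the trap are needed. We prove that no first-sideband drive achieves a better power of $N$. For the $N$-ion entangling gate the heating error also falls, from order $N$ to order $N^{1/4}$ up to logarithms.

## I. Introduction

The qubits of an ion trap interact through a shared vibration, and the coupling to this vibration sets the speed of a computation. Sørensen and Mølmer [1], building on Refs. [2,3], showed that bichromatic light produces the propagator $e^{-iAJ_y^2}$ for ions in thermal motion, where $J_y$ is a collective spin component. Their maximally entangling gate, $|A|=\pi/2$, takes the time $\pi/(\eta\Omega)$, with $\eta$ the Lamb-Dicke parameter and $\Omega$ the Rabi frequency. For the center-of-mass mode at fixed trap frequency $\eta\propto N^{-1/2}$, so the gate time grows as $N^{1/2}$.

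Later work has taken three routes.

(i) One may change the pulses. Polychromatic drives improve the robustness [4], but a force along a fixed spin axis always needs a time of order $1/(\eta\Omega)$, as we recall below. A recent single-mode fan-out gate based on resonance conditions [5] takes $\sqrt N$ inverse sideband couplings at fixed fidelity.

(ii) One may add physical resources, such as the other vibrational modes [6] or a parametric drive of the trap that squeezes the motion [7].

(iii) One may add qubits. Yin [8] obtained polynomially faster gates from all-to-all spin interactions by using a number of polarized ancillas proportional to $N$. For two-body spin Hamiltonians without such ancillas, the growth of operators has been bounded [9,10]. Shou *et al.* [10] nearly saturate these bounds with protocols that make a commutator large, although they do not produce a prescribed gate.

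In this paper we keep the single mode and the coupling strength of Ref. [1], assume individual addressing, and let every ion carry unknown data. We perform any two-qubit gate, the fan-out gate and $e^{-iAJ_y^2}$ faster than in Ref. [1] by a factor $N^{1/4}$, up to logarithms. The center-of-mass gate time therefore scales as $N^{1/4}$ instead of $N^{1/2}$. We also prove that this exponent is optimal. We know of no earlier protocol that beats the scale $1/(\eta\Omega)$ by a power of $N$ with these resources.

The mechanism is that a sum of $N$ spins with random signs has a size of about $\sqrt N$ in every state. Its value is unknown, but a cycle of four shears squeezes the motion at a rate set by its *square*. Many independent cycles then give a predictable gain.

Several ingredients are borrowed. Squeezing, displacing and unsqueezing is a standard amplifier [11]. Its use for fan-out, with a flat readout potential, is due to Yin [8], who also uses random single-qubit operations to handle worst-case inputs. Our pulses are an instance of quantum signal processing [12], applied to a quadrature as in Ref. [13]. Spin-dependent squeezing appears in Ref. [14], and our lower bound uses the operator-size method [9]. The new elements are the calibrated amplifier made from unknown data, the resulting gates, and the speed limit for the spin-oscillator system.

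In Sec. II we construct the gates, and in Sec. III we prove the speed limit. Section IV treats coupling errors and heating. Section V collects the results and their limitations.

## II. Fast gates under ideal conditions

### A. Model and result

We use the Lamb-Dicke and rotating wave approximations, with $\hbar=1$. The mode has quadratures $[x,p]=i$ and starts in a thermal state with mean occupation $\bar n$. Addressed carrier and first-sideband fields give, in the interaction picture,

$$
H(t)=\sum_i \mathbf h_i\cdot\boldsymbol\sigma^i+J_u\,x+J_v\,p,\qquad
J_u=\sum_i\mathbf u_i\cdot\boldsymbol\sigma^i,\quad J_v=\sum_i\mathbf v_i\cdot\boldsymbol\sigma^i. \tag{1}
$$

The controls are piecewise continuous and obey $|\mathbf u_i|,|\mathbf v_i|\le g=\eta\Omega/\sqrt2$. Since the carrier is much stronger than the sidebands, we leave $\mathbf h_i$ unrestricted and count no time for single-ion rotations.

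If $\mathbf h_i=0$ and all forces lie along one spin axis, the Magnus series ends at second order. The phase acquired by a pair of ions in a time $\tau$ is then at most $g^2\tau^2$, so every such entangling gate needs $g\tau\gtrsim1$.

Our basic operation is the star gate

$$
U_\varphi=\exp\Big(i\sigma_z^1\sum_{j\ge2}\varphi_j\sigma_z^j\Big),\qquad |\varphi_j|\le\pi. \tag{2}
$$

Up to single-ion rotations it includes the controlled-NOT and fan-out gates. Three controlled-NOT gates give any two-qubit gate [15].

Let $N\ge2$, $0<\varepsilon\le1/2$ and $L=\ln(N/\varepsilon)$. Throughout, $C$ denotes absolute constants. We shall construct a pulse sequence $U_s$, depending on classical random signs $s$, whose duration is at most

$$
\boxed{\ \tau_0=\frac{C\sqrt{L^3(L^3+\bar n)}}{g\,N^{1/4}}\ } \tag{3}
$$

and which satisfies

$$
\mathbb E_s\big\|(U_s-U_\varphi)|\Psi\rangle|\Theta\rangle\big\|^2\le\varepsilon^2 . \tag{4}
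$$

Here $|\Theta\rangle$ purifies the thermal state, and $|\Psi\rangle$ is **any** state of the qubits and a reference system. Thus the motion is restored, and the root-mean-square errors of successive gates add. For a maximally entangled $|\Psi\rangle$, Eq. (4) also shows that one fixed choice of signs has entanglement fidelity $F\ge1-\varepsilon^2$.

If $N<L^4$, Eq. (3) permits a time $C/g$. Milburn's rectangle [3], made from $e^{\pm ip\sigma_z^1}$ and $e^{\pm ix\sum_j\varphi_j\sigma_z^j}$, then gives $U_\varphi$ exactly. We therefore assume $N\ge L^4$. Since $e^L\ge2N$, this forces $L>9$.

### B. Rotations that depend nonlinearly on a quadrature

Let $q$ be $x$ or $p$. A resonant pulse of duration $a/g$ applies $e^{iaq\,\mathbf n\cdot\boldsymbol\sigma}$ to an ion, for any unit vector $\mathbf n$. As long as all ions couple to the same $q$, their sequences commute and can run simultaneously.

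We first recall which rotations can be made [12]. Let $f(\vartheta)=\sum_{|n|\le D}f_ne^{2in\vartheta}$ obey $|f|\le1$ for real $\vartheta$. The Fejér-Riesz theorem supplies an $h$ of the same form with $|f|^2+|h|^2=1$, so that

$$
W(\vartheta)=\begin{pmatrix}f&-h^*\\ h&f^*\end{pmatrix}=\sum_{|n|\le 2D}W_ne^{in\vartheta}\in SU(2).
$$

Unitarity gives $W_{2D}W_{-2D}^\dagger=0$. Hence there is a rank-one projector $P$ with $W_{2D}(1-P)=W_{-2D}P=0$. Multiplying $W$ on the right by $e^{-i\vartheta(2P-1)}$ lowers its degree by one. By induction, $W$ is a constant rotation times $2D$ factors $e^{i\vartheta\,\mathbf n\cdot\boldsymbol\sigma}$.

We need two particular rotations. Put $B=10^4$, and let $X>0$, $\ell\ge7$ and $|\theta|X^2/2\le\ell$. We claim that sequences of duration $C\ell/(gX)$ achieve

$$
\|W(q)-e^{i\theta q^2\sigma_z/2}\|\le3e^{-\ell/4}\qquad\text{for } |q|\le X, \tag{5}
$$

$$
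\|W(q)-e^{i\varphi\,\mathrm{sgn}(q)\sigma_z}\|\le3e^{-\ell/4}\qquad\text{for } X/B\le|q|\le X. \tag{6}
$$

To see this, set $y=q/X$. Let $\chi_I$ be the indicator of an interval $I$, convolved with a normalized Gaussian of standard deviation $1/(B\sqrt\ell)$. For the two cases take, respectively,

$$
\mathcal F(y)=e^{i\theta X^2y^2/2}\chi_{[-2,2]}(y),\qquad
\mathcal F(y)=e^{i\varphi}\chi_{[0,2]}(y)+e^{-i\varphi}\chi_{[-2,0]}(y).
$$

The translates of $\chi_{[-2,2]}$ by multiples of 4 sum to one. The periodic function $\sum_n\mathcal F(y+4n)$ therefore has modulus at most one. By the Gaussian tail bound, it lies within $2e^{-\ell/2}$ of the desired phase factor on the stated region.

Its Fourier coefficients are $f_n=\frac14\int\mathcal F(y)e^{-i\pi ny/2}dy$. Off the real axis,

$$
|\mathcal F(y\pm i/B)|\le e^{\ell/2+2\ell|y|/B}\chi_{[-2,2]}(y),
$$

and the right-hand side integrates to at most $8e^{\ell}$. Shifting the contour gives $|f_n|\le2e^{\ell-\pi|n|/2B}$. Truncation at $D=\lceil2B\ell\rceil$ thus costs at most $(8B/\pi)e^{(1-\pi)\ell}\le e^{-\ell/2}$.

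After division by $1+e^{-\ell/2}$ we have an admissible $f$, with $\vartheta=\pi q/4X$, within $4e^{-\ell/2}$ of the desired factor $e^{i\Phi}$. Equations (5) and (6) follow from $\|W-e^{i\Phi\sigma_z}\|^2=2-2\,\mathrm{Re}(fe^{-i\Phi})$. The $2D$ pulses last $\pi/(4gX)$ each, which gives the stated duration.

### C. Squeezing by a register in an unknown state

Choose

$$
\theta=\frac1{20L\sqrt N},\qquad \mu=N\theta^2=\frac1{400L^2},\qquad \alpha_*^2=\frac1{10L}.
$$

Draw independent uniform signs $s_i=\pm1$. Apply the sequence (5) to all ions, conjugating it by $\sigma_x$ on those with $s_i=-1$. This approximates the shear $e^{i\alpha q^2/2}$, where $\alpha=\theta\sum_is_i\sigma_z^i$.

For now we treat the shears as exact. They commute with every $\sigma_z^i$, so we may fix a basis state with eigenvalues $z_i=\pm1$. Then $\alpha$ is a random number whose distribution is the same for all basis states.

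Four shears with the same signs form a cell,

$$
V(\alpha)=e^{-i\alpha p^2/2}\,e^{i\alpha x^2/2}\,e^{i\alpha p^2/2}\,e^{-i\alpha x^2/2}.
$$

In the Heisenberg picture a cell multiplies $\xi=(x,p)^T$ by

$$
M(\alpha)=\begin{pmatrix}1+\alpha^2+\alpha^4&-\alpha^3\\ \alpha^3&1-\alpha^2\end{pmatrix}. \tag{7}
$$

It stretches $x$ for either sign of $\alpha$. We use two properties of this matrix, valid for $|\alpha|\le\alpha_*$.

First, $\det M=1$ and $\mathrm{tr}\,M^TM=2+(2\alpha^2+\alpha^4)^2$, so

$$
\ln\|M^{\pm1}\|=\mathrm{arsinh}(\alpha^2+\alpha^4/2)\le\alpha^2(1+\alpha_*^2/2). \tag{8}
$$

Second, the cone $x>0$, $|p|\le\alpha_*x$ is invariant. Indeed, the image $(x',p')$ of a point in the cone obeys

$$
|p'|\le\alpha_*x,\qquad \frac{x'}x\ge1+\alpha^2(1-\alpha_*^2)\ge e^{\alpha^2(1-3\alpha_*^2/2)}. \tag{9}
$$

We form two blocks $S_1$ and $S_2$ of $K$ cells each, with fresh signs in every cell. Their matrices are $M_1$ and $M_2$. With $b^2=2\bar n+1$, we take

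$$
G_0^2=L\sqrt N\,(b^{-2}+L^{-3}),\qquad K=\lceil\mu^{-1}\ln G_0\rceil,\qquad G=e^{K\mu}.
$$

Then $1\le G_0\le G\le2G_0$, $\ln G\le2L$ and $K\le800L^3$.

For the given basis state, call the signs *good* if every cell has $|\alpha_j|\le\alpha_*$ and each block has $|\sum_j\alpha_j^2-\ln G|\le1.1$. Hoeffding's inequality gives $\Pr(|\alpha_j|>\alpha_*)\le2e^{-20L}$.

For the sums we use the standard estimate for random projections [16]. The variable $Y=\alpha^2/\mu$ has $\mathbb EY=1$, $\mathbb EY^2\le3$ and $\mathbb Ee^{tY}\le(1-2t)^{-1/2}$. Hence $\mathbb Ee^{\pm t(Y-1)}\le e^{2t^2}$ for $0\le t\le1/4$. With $t=1/8L$,

$$
\Pr\Big(\Big|\sum_j\alpha_j^2-K\mu\Big|>1\Big)\le2e^{2Kt^2-t/\mu}\le2e^{-25L}. \tag{10}
$$

Leaving some slack for Sec. IV A, the signs are good except with probability

$$
p_{\rm bad}\le4(K+1)e^{-19L}. \tag{11}
$$

For good signs, $\alpha_*^2\sum_j\alpha_j^2\le0.22$ in each block. By Eq. (8), every product of consecutive cell matrices within a block has norm at most $4G$, and so does its inverse. By Eq. (9), with $e_x=(1,0)^T$,

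$$
G^2/25\le(M_2M_1e_x)_x\le16G^2. \tag{12}
$$

The gain is thus known to within a constant factor, although nothing is known about the qubits.

### D. The gate sequence

Define

$$
R=b\sqrt{20L},\qquad d=200R/G,\qquad X=BGR,\qquad \ell=\max(40L,\theta X^2/2),
$$

and consider the amplifier

$$
V_0=S_2\,S_1\,e^{-id\sigma_z^1p}\,S_1^{-1}. \tag{13}
$$

It maps $\xi$ to $M_2\xi+z_1d\,M_2M_1e_x$. The signal from ion 1 passes through both blocks, while the thermal noise is amplified by only one.

Assume good signs. Before each shear, the quadratures have the form $T\xi+z_1d\,T'e_x$ with $\|T\|\le8G$ and $\|T'\|\le32G^2$. These bounds include a factor 2 for an unfinished cell. A component of $T\xi$ is a centered Gaussian of variance at most $\|T\|^2b^2/2$, so its modulus exceeds $\|T\|R$ with probability at most $e^{-20L}$.

Outside this tail, the quadrature on which the next shear acts satisfies

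$$
|q|\le32G^2d+8GR=6408\,GR<X. \tag{14}
$$

At the end of the amplifier, Eq. (12) gives in the same way

$$
4GR\le z_1x\le3204\,GR. \tag{15}
$$

The sign of $x$ now records $z_1$, and $|x|$ lies in the range of Eq. (6).

Let $V$ be the physical sequence obtained from $V_0$ by using Eq. (5) for each shear. Let $\mathcal R$ apply the sequence (6), with angle $\varphi_j$, to each ion $j\ge2$. The gate is

$$
U_s=V^\dagger\,\mathcal R\,V. \tag{16}
$$

The exact inverse $V^\dagger$ is obtained by reversing the order and the signs of the pulses.

Since $V_0$ commutes with $U_\varphi$, for $\psi=|\Psi\rangle|\Theta\rangle$ we have

$$
\|(U_s-U_\varphi)\psi\|\le\|(V-V_0)\psi\|+\|(\mathcal R-U_\varphi)V_0\psi\|+\|(V-V_0)U_\varphi\psi\|.
$$

Telescoping over the shears bounds the right-hand side by $24K+1$ terms. Each is the error of one operation acting on a state $\phi$ produced by *ideal* operations. Such a term is at most $3Ne^{-\ell/4}+2\|\Pi\phi\|$, where $\Pi$ projects onto the complement of the region (14) or (15).

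The ideal operations and $\Pi$ are diagonal in the qubit basis. Therefore $\|\Pi\phi\|^2$ is an average over basis states of the probabilities estimated above, and

$$
\mathbb E_s\|\Pi\phi\|^2\le p_{\rm bad}+e^{-20L}\le e^{-17L}.
$$

Each term has root mean square below $e^{-8L}$, and their sum is below $e^{-L}\le\varepsilon$. This proves Eq. (4).

The duration is at most $[C(K+1)\ell/X+2d]/g$. Put $\beta=(1+b^2/L^3)^{1/2}$. Up to constant factors $X$ equals $L\beta N^{1/4}$, and hence

$$
\ell/X\le C\beta N^{-1/4},\qquad d\le Cb^2\beta^{-1}N^{-1/4}\le CL^3\beta N^{-1/4}.
$$

Together with $K\le800L^3$, this proves Eq. (3). The temperature does not affect the scaling as long as $\bar n\le L^3$.

### E. Collective twisting

Up to single-ion rotations, the propagator of Ref. [1] is $e^{-iAw^2}$, where $w$ counts the qubits in state 1. For $|A|=\pi/2$ it depends only on the parity of $w$, as used in Ref. [17]. One star gate adds the other bits to ion 1, a single-ion phase is applied, and a second star gate undoes the addition. The maximally entangling $N$-ion gate therefore takes a time $C\tau_0$.

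A general angle costs one more logarithm. If $N<L^4$, we use the bichromatic gate itself, with $A$ reduced modulo $2\pi$. Otherwise take $k=\lceil\log_2(2\pi N^2/\varepsilon)\rceil\le4L$ and round $A$ to a multiple $A'$ of $2\pi/2^k$. This changes the gate by at most $\varepsilon/2$.

We borrow $k$ data ions without erasing them, in the manner of Ref. [18], and read them as a binary integer $r$. Let $w'$ count the ones among the other ions, and let $\mathcal T$ map $r$ to $r+w'$ modulo $2^k$. Since $A'2^k$ is a multiple of $2\pi$,

$$
e^{-iA'w'^2}=\mathcal T^\dagger e^{-iA'r^2}\mathcal T\;e^{iA'r^2}\,e^{2iA'rw'}. \tag{17}
$$

The Fourier adder [19] performs $\mathcal T$ with two $k$-qubit Fourier transforms and controlled phases from the borrowed ions. It requires at most $3k$ star gates.

Every other factor in Eq. (17) is a product of one- and two-ion phases that each involve a borrowed ion. The same holds for $e^{-iA'(w^2-w'^2)}$. Each such product requires at most $k$ star gates. Running all star gates with error $\varepsilon/(Ck)$, we obtain $e^{-iAJ_y^2}$ for **any** $A$, with the guarantee (4), in a time $CL\tau_0$.

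## III. Limit on the gate speed

We now allow arbitrary controls in Eq. (1), possibly random, and any temperature. The motion need not be restored. We write $\|Q\|_2^2=2^{-N}\mathrm{Tr}\,Q^\dagger Q$ and $\|Q\|$ for the operator norm.

For a target gate $U_0$, decompose $U_0^\dagger\sigma_x^1U_0=O_0+O_1$, where $O_0$ acts trivially on ion 2 and $\mathrm{tr}_2O_1=0$. Put $\omega=\|O_0\|_2$. For the star gate $\omega=|\cos2\varphi_2|$, and for $e^{-iAJ_z^2}$ it is $|\cos A|$. It vanishes for the controlled-$Z$, fan-out and maximally entangling gates.

We shall prove that for $N\ge4$ the entanglement fidelity obeys

$$
\boxed{\ g\tau\le\gamma\equiv\frac{1}{16\,(N\ln N)^{1/4}}\quad\Longrightarrow\quad F\le\frac12\Big(1+\omega+\sqrt{\frac{\ln N}N}\Big).\ } \tag{18}
$$

### A. Reduction to a correlation function

The fidelity is linear in the channel, and a thermal state is a mixture of coherent states. It is thus enough to treat fixed controls and one coherent state. Displacing this state to the vacuum $|0\rangle$ changes only the $\mathbf h_i$.

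We next remove the $\mathbf h_i$ by an interaction picture. This rotates $\mathbf u_i$ and $\mathbf v_i$, and it replaces the final observable $\sigma_x^1$ by another unit spin component $\sigma$ of ion 1. We add idle time so that $g\tau=\gamma$, and denote the propagator by $U(t)$.

Expanding the Kraus operators of the error channel in Pauli products gives

$$
2F-1\le2^{-N}\mathrm{tr}\big[(O_0+O_1)\langle0|U^\dagger(\tau)\sigma U(\tau)|0\rangle\big].
$$

The part $O_0$ contributes at most $\omega$. With $O=O_1/2$, which has $\|O\|\le1$ and $\mathrm{tr}_2O=0$, it remains to show that

$$
\big|2^{-N}\mathrm{Tr}[Y(\tau)\sigma]\big|\le\tfrac12\sqrt{\ln N/N},\qquad Y(t)=U(t)\,(O\otimes|0\rangle\langle0|)\,U^\dagger(t). \tag{19}
$$

The Heisenberg equations $\dot x=J_v$ and $\dot p=-J_u$ imply, for every qubit state $\psi$,

$$
\|q\,U(t)|\psi,0\rangle\|\le1+N\gamma\le0.3N,\qquad q=x,p. \tag{20}
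$$

To work with finite norms, introduce the cutoff operator $\Xi=\int f(\mathbf k)e^{i(k_1x+k_2p)}d^2k$. Here $f$ is a smooth, even probability density supported in the square $|k_1|,|k_2|\le N^{-2}$, with $\int f^2\le N^4$. Then $\|\Xi\|\le1$ and $\|\Xi\|_2\le\sqrt{2\pi}N^2$. By Eq. (20), replacing $\sigma$ by $\sigma\Xi$ in Eq. (19) costs at most $0.6/N$.

Let $U'(\tau,t)$ be the propagator with ion 2 decoupled, and define

$$
Q(t)=U'^\dagger(\tau,t)\,\sigma\Xi\,U'(\tau,t),\qquad \mathcal C(t)=2^{-N}\mathrm{Tr}[Y(t)Q(t)].
$$

Since $Q$ acts trivially on ion 2, we have $\mathcal C(0)=0$ and

$$
\dot{\mathcal C}=i\,2^{-N}\mathrm{Tr}\big\{Y\big(\mathbf u_2\cdot\boldsymbol\sigma^2\,[x,Q]+\mathbf v_2\cdot\boldsymbol\sigma^2\,[p,Q]\big)\big\}. \tag{21}
$$

The operators $Y$ and $Q$ have Schwartz kernels, so these manipulations are legitimate.

### B. Spreading of an operator

Expand operators as $\sum_PP\otimes\int Q_P(\mathbf k)e^{i(k_1x+k_2p)}d^2k$, where $P$ runs over Pauli products. The *weight* of $P$ is its number of non-identity factors.

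On the coefficients, $[x,\cdot]$ and $[p,\cdot]$ act as multiplication by $-k_2$ and $k_1$. The maps $\frac12\{x,\cdot\}$ and $\frac12\{p,\cdot\}$ act as $i\partial_{k_1}$ and $i\partial_{k_2}$. With ion 2 omitted from $J_u$ and $J_v$, the commutator with the Hamiltonian is $\mathcal L_0+\mathcal L_1$, where

$$
\mathcal L_0=i[J_u,\cdot]\,\partial_{k_1}+i[J_v,\cdot]\,\partial_{k_2},\qquad
\mathcal L_1=-\tfrac12\{J_u,\cdot\}\,k_2+\tfrac12\{J_v,\cdot\}\,k_1 .
$$

The part $\mathcal L_0$ conserves the weight, and its propagator is unitary for $\|\cdot\|_2$. At weight $m$, the maps $[J_u,\cdot]$ and $[J_v,\cdot]$ have norm at most $2gm$. In the variables $\zeta_1,\zeta_2$ conjugate to $\mathbf k$, the propagator over a time $t$ is therefore an entire matrix function bounded by $e^{2gmt(|\mathrm{Im}\,\zeta_1|+|\mathrm{Im}\,\zeta_2|)}$. By the Paley-Wiener theorem, it increases the half-side of a square support in $\mathbf k$ by at most $2gmt$.

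The part $\mathcal L_1$ does not enlarge the support, and it changes the weight by $\pm1$. On ion $i$, the map $\frac12\{\mathbf u_i\cdot\boldsymbol\sigma^i,\cdot\}$ consists of the raising step $1\mapsto\mathbf u_i\cdot\boldsymbol\sigma^i$ and its adjoint. A set of $m+1$ ions is reached from $m+1$ sets of size $m$, and a set of size $m$ leads to at most $N$ larger sets. By the Cauchy-Schwarz inequality, the raising part has norm at most $g\sqrt{N(m+1)}$ at weight $m$.

It follows that on operators of weight at most $S$, supported in a square of half-side $\kappa$, the norm of $\mathcal L_1$ is at most

$$
v=4g\kappa\sqrt{N(S+1)}.
$$

Take $S=\lceil4\ln N\rceil$ and $\kappa=3S\gamma$, and expand $Q(t)$ in a Dyson series in $\mathcal L_1$. The term of order $n$ has weight at most $n+1$. For $n<S$ its support has half-side at most $N^{-2}+2S\gamma\le\kappa$, and its norm is at most $(v\tau)^n\|\Xi\|_2/n!$.

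Let $Q_<$ be the sum of these $S$ terms. The full evolution is unitary for $\|\cdot\|_2$, so Duhamel's formula bounds the remainder $\Delta=Q-Q_<$ by

$$
\|\Delta\|_2\le\frac{(v\tau)^S}{S!}\|\Xi\|_2\le\big(12e\gamma^2\sqrt{N(S+1)}\big)^S\|\Xi\|_2\le e^{-S}\|\Xi\|_2\le\frac3{N^2}. \tag{22}
$$

Here we used $S+1\le6\ln N$ and $12e\sqrt6/256<1/e$.

### C. Influence of the second ion

Equation (22) says that $Q$ varies slowly in phase space. We turn this into a bound on $[x,Q]$ by Bernstein's argument.

The triangular wave of period $4\kappa$ that equals $-k_2$ on $[-\kappa,\kappa]$ has Fourier coefficients whose moduli sum to $\kappa$. Multiplication by this wave defines a map $\mathcal M$, which is a linear combination of conjugations by operators $e^{iax}$. Thus $\mathcal M$ has norm at most $\kappa$ for both $\|\cdot\|$ and $\|\cdot\|_2$. Since $\mathcal M(Q_<)=[x,Q_<]$,

$$
[x,Q]=\mathcal M(Q)-\mathcal M(\Delta)+[x,\Delta].
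$$

We have $\|Q\|\le1$, $2^{-N}\mathrm{Tr}|Y|\le1$ and $\|Y\|_2\le1$. Equation (20) also gives $\|[x,Y]\|_2\le0.6N$. The first term of Eq. (21) is therefore at most $g[\kappa+(\kappa+0.6N)\|\Delta\|_2]$ in modulus, and the same bound holds for the second.

Integrating, and using $\gamma\kappa\le0.06\sqrt{\ln N/N}$, we find

$$
|\mathcal C(\tau)|\le0.15\sqrt{\ln N/N}+0.15/N.
$$

Adding the cutoff error $0.6/N$ gives Eq. (19) for $N\ge4$. This proves Eq. (18).

## IV. Non-ideal conditions

### A. Errors in the coupling strengths

In the bichromatic $N$-ion gate, a common relative error $\delta$ in the coupling changes $|A|$ by about $\pi\delta$. The infidelity is about $\pi^2N(N-1)\delta^2/8$, so one needs $|\delta|\ll1/N$.

In our sequence, suppose that all sideband couplings of ion $i$ are multiplied by an unknown constant $c_i$, with

$$
|c_i-1|\le1/(100L). \tag{23}
$$

Ion $i$ then performs $W(c_iq)$, and $V^\dagger$ remains the exact inverse of $V$. The shear parameter becomes $\alpha=\theta\sum_is_ic_i^2\sigma_z^i$, with variance $\mu'=\mu\sum_ic_i^4/N$.

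Since $|\mu'/\mu-1|\le0.041/L$, we have $|K\mu'-\ln G|<0.1$. The two concentration estimates of Sec. II C also hold for weighted signs, with bounds $2e^{-19L}$ and $2e^{-24L}$. Hence Eq. (11) is unchanged.

Replacing $d$ by $c_1d$ and $q$ by $c_iq$ alters the numbers in Eqs. (14) and (15) by less than one percent, which stays within the ranges of Eqs. (5) and (6). For $N\ge L^4$, the guarantee (4) therefore holds unchanged under the condition (23).

### B. Heating of the motion

As in Ref. [1], we use the Lindblad operators $\sqrt{\Gamma(1+n_{th})}\,a$ and $\sqrt{\Gamma n_{th}}\,a^\dagger$, and we put $\tilde\Gamma=\Gamma(1+2n_{th})$. The result of Ref. [1] for the maximally entangling gate can be written, to lowest order, as

$$
1-F\simeq\frac{\pi^2N\tilde\Gamma}{16g^2\tau}. \tag{24}
$$

This formula also gives the entanglement infidelity, since the binomial weights of the $J_y$ eigenvalues are the same. At full speed it is of order $N\tilde\Gamma/g$.

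To bound the error of our sequence, let $\psi(t)$ be the noiseless state when the qubits start maximally entangled with a reference, and put $n=a^\dagger a$. The noisy state dominates its no-jump branch. That branch evolves by contractions and differs from $\psi(\tau)$ by at most $\frac12\tilde\Gamma\int\|(n+1)\psi(t)\|dt$. Averaging over the signs gives

$$
1-F\le\varepsilon^2+\tilde\Gamma\;\mathbb E_s\int_0^\tau y(t)^2dt,\qquad y=\langle(n+1)^2\rangle^{1/4}, \tag{25}
$$

where expectations are taken in $\psi(t)$.

We have $i[H,n]=J_vx-J_up$ and $x^2,p^2\le2(n+1)$. Two applications of the Cauchy-Schwarz inequality yield

$$
\dot y\le\sqrt2\,\max_{J=J_u,J_v}\langle J^4\rangle^{1/4},\qquad y(0)^2\le\sqrt2(\bar n+1). \tag{26}
$$

Using only $\|J\|\le gN$, we get $y\le y_1=y(0)+\sqrt2gN\tau$. The probability that $n\ge n_c=\lceil Ny_1^2\rceil$ is then at most $N^{-2}$.

This allows a better bound on $J$. The density matrix of the ions and the motion is at most $2^{-N}$ times the identity, initially and hence at all times. Counting eigenstates of $J$ with Hoeffding's inequality gives

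$$
\Pr(|J|>\lambda)\le N^{-2}+2n_ce^{-\lambda^2/2Ng^2}.
$$

With $\lambda^2=2Ng^2\ln(2n_cN^2)$ we obtain $\langle J^4\rangle\le\lambda^4+2g^4N^2$. Inserting this in Eq. (26),

$$
y^2\le C\big\{\bar n+1+g^2\tau^2N\ln[N(\bar n+2)(1+g\tau)]\big\}. \tag{27}
$$

For the maximally entangling gate of Sec. II E, with $\bar n\le L^3$, Eqs. (3), (25) and (27) give

$$
1-F\le\varepsilon^2+CL^{10}N^{1/4}\,\tilde\Gamma/g. \tag{28}
$$

According to Eq. (24), the bichromatic gate reaches this power of $N$ only when it is slowed to $g\tau\sim N^{3/4}$.

## V. Conclusion

We have shown that qubits holding arbitrary data can serve as the amplifier for their own gates. For the Hamiltonian (1), the shortest time for a controlled-NOT, fan-out or maximally entangling gate scales as $N^{-1/4}/g$, up to logarithms. Table I summarizes the results.

**Table I.** Gates on $N$ ions, for $\bar n\le L^3$ and $L=\ln(N/\varepsilon)$. The last two rows refer to $|A|=\pi/2$.

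| Quantity | Bichromatic gate [1] | Present sequence | Necessary for high fidelity |
|---|---|---|---|
| $g\tau$ for controlled-NOT, fan-out and $A=\pm\pi/2$ | order 1 | $CL^3N^{-1/4}$ | $\frac1{16}(N\ln N)^{-1/4}$ |
| $g\tau$ for a fixed $A\notin\pi\mathbb Z$ | order 1 | $CL^4N^{-1/4}$ | $\frac1{16}(N\ln N)^{-1/4}$ |
| Tolerated relative coupling error | order $1/N$ | order $1/L$ | |
| Heating infidelity | order $N\tilde\Gamma/g$ | $CL^{10}N^{1/4}\tilde\Gamma/g$ | |

The improvement is asymptotic. The constants and logarithms are large, and the sequence as written is not competitive for present registers. Unlike the bichromatic gate, it needs individual addressing and an upper bound on the temperature, and its duration grows as $\sqrt{\bar n}$ once $\bar n>L^3$.

We have not bounded the corrections to Eq. (1) from spectator modes or from higher orders in $\eta$. Equation (27) shows that the typical phonon number is of order $\sqrt N$ up to logarithms, so $\eta^2n\to0$ for the center-of-mass mode. This is a consistency check and not an error estimate.

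It remains open to close the logarithmic gap between Eqs. (3) and (18), and to decide whether a sequence without random signs can reach the same speed on every input.

## References

[1] A. Sørensen and K. Mølmer, Phys. Rev. A **62**, 022311 (2000); quant-ph/0002024.

[2] A. Sørensen and K. Mølmer, Phys. Rev. Lett. **82**, 1971 (1999); K. Mølmer and A. Sørensen, *ibid.* **82**, 1835 (1999).

[3] G. J. Milburn, quant-ph/9908037.

[4] F. Haddadfarshi and F. Mintert, New J. Phys. **18**, 123007 (2016); A. E. Webb *et al.*, Phys. Rev. Lett. **121**, 180501 (2018); Y. Shapira *et al.*, *ibid.* **121**, 180502 (2018).

[5] J. A. Jaeger, E. Zapusek and F. Reiter, arXiv:2605.11073.

[6] J. J. García-Ripoll, P. Zoller and J. I. Cirac, Phys. Rev. Lett. **91**, 157901 (2003); M. Orozco-Ruiz and F. Mintert, arXiv:2602.11326.

[7] W. Ge *et al.*, Phys. Rev. Lett. **122**, 030501 (2019); S. C. Burd *et al.*, Nat. Phys. **17**, 898 (2021).

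[8] C. Yin, arXiv:2509.25345.

[9] C. Yin and A. Lucas, arXiv:2005.07558.

[10] L. Shou, A. Le, T. Upadhyaya, T. C. Mooney and A. V. Gorshkov, arXiv:2611.18829.

[11] S. C. Burd *et al.*, Science **364**, 1163 (2019).

[12] G. H. Low, T. J. Yoder and I. L. Chuang, Phys. Rev. X **6**, 041067 (2016); J. Haah, Quantum **3**, 190 (2019).

[13] J. Sinanan-Singh, G. L. Mintzer, I. L. Chuang and Y. Liu, arXiv:2311.13703.

[14] R. T. Sutherland and R. Srinivas, arXiv:2105.05768; O. Katz, M. Cetina and C. Monroe, arXiv:2202.04230.

[15] G. Vidal and C. M. Dawson, Phys. Rev. A **69**, 010301 (2004).

[16] D. Achlioptas, J. Comput. Syst. Sci. **66**, 671 (2003).

[17] S. A. Fenner, quant-ph/0309163.

[18] A. Barenco *et al.*, Phys. Rev. A **52**, 3457 (1995).

[19] T. G. Draper, quant-ph/0008033.
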